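\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\R}{\mathbb{R}}
\newcommand{\poly}{\operatorname{poly}}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mydef}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}{Fact}

\title{Orthonormal Bases Suffice: Streaming and Distributed Summaries\\ of High Leverage Rows in Minkowski $p$-Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cormode, Dickens and Woodruff showed that the rows of high $\ell_p$-leverage in an $n\times d$ matrix can be collected deterministically, in one pass and $\poly(d)$ space. Their method repeatedly builds a basis adapted to the $\ell_p$ norm. We show that an orthonormal basis will do for every $p$, and that the theorem then follows from one chain of three elementary inequalities. The proof (1) needs no ellipsoidal rounding, Lewis weights or convex optimization, (2) lowers the update time, and (3) gives a summary that depends on $p$ only through its size. The same few lines also verify the original algorithm.
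\end{abstract}

\section{Introduction}

A tall data matrix is often too large to store, and must be summarized as its rows arrive or at the machines that hold them. A natural summary consists of the rows that can strongly influence a linear fit. In the Euclidean norm these are the rows of high leverage, which can be read from an orthonormal basis of the column space. For other $\ell_p$ norms, leverage is defined through a \emph{well-conditioned basis}, whose standard construction rounds a convex body by an ellipsoid \cite{DDHKM}.

Cormode, Dickens and Woodruff \cite{CDW} proved that all rows of high $\ell_p$-leverage can be found by a deterministic streaming algorithm whose space does not depend on the number of rows $n$. This is their Theorem 3.3, which they single out as their key result, and it is the theorem we reprove. Their algorithm keeps a buffer of rows, computes an $\ell_p$-well-conditioned basis for it, and deletes the rows of low score.

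Euclidean scores appear at first to be unsuitable when $p>2$. In the single column $(n^{1/p},1,\dots,1)^T$, the first entry holds over half of the $\ell_p^p$ mass, yet its Euclidean leverage tends to zero. The cause is the factor $n^{1/2-1/p}$ between the two norms. However, the algorithm only ever looks at a buffer of $b$ rows. There the factor is $b^{1/2-1/p}$, while a deleted row has norm at most $\sqrt{2d}\,b^{-1/2}$ in an orthonormal basis. The product is $\sqrt{2d}\,b^{-1/p}$, which is small once $b$ is a large enough polynomial in $d$. Our proof consists of this calculation.

\medskip\noindent\textbf{Summary of Results.}
\newline
\textbf{Section \ref{sec:lev}} gives the theorem of \cite{CDW} for every $1\le p<\infty$. With orthonormal bases the proof uses no outside result, and the update time falls from $O(bd^2+bd^5\log b)$ to $O(bd^2)$. Changing one line of the calculation covers the algorithm exactly as it was originally stated.
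\newline
\textbf{Section \ref{sec:inf}} is a separate remark on the application to $\ell_\infty$-regression in \cite{CDW}, which we show cannot hold as stated.
\newline
Proofs are in the Supplementary Material. The results of \cite{CDW} on subspace embeddings, low-rank approximation and matrix products do not rely on their Theorem 3.3, and we do not treat them.

\medskip\noindent\textbf{Comparison to Related Work.}

\textit{Finding high leverage rows:} the buffer-and-prune scheme is from \cite{CDW}. So is its orthonormal version, which appears in their experiments under the name \texttt{Orth} as the case $p=2$. Their analysis compares a global and a local well-conditioned basis in the same norm. Our contribution is that the orthonormal version already solves the problem for all $p$.

\textit{Sensitivities and Lewis weights:} the simplest other route we know goes through the sensitivities $\sup_x|A_ix|^p/\|Ax\|_p^p$. These can only grow when other rows are deleted, a principle that underlies \cite{CDW,CLMMPS}. They are bounded by scaled Lewis weights, which sum to $d^{\max(1,p/2)}$ \cite{Lewis,CP,CWW}. Kannan et al.\ \cite{KBKW} use this to find all rows of large sensitivity, and one can apply their method to each buffer. That route requires the existence of Lewis weights and an algorithm to approximate them, for instance a fixed-point iteration with its convergence proof \cite{CP,Pad}. We keep the monotonicity principle and need none of the rest. For even $p$, \cite{KBKW} also give a one-pass algorithm by tensoring, whose space depends on $\log n$.

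\textit{Euclidean scores as a surrogate:} the comparison of $\ell_2$ and $\ell_p$ scores by H\"older's inequality is known; see \cite{PWZ}. Li, Miller and Peng \cite{LMP} use it to avoid ellipsoidal rounding in randomized row sampling, with a one-step version for $p<4$. Woodruff and Yasuda \cite{WY} replace $\ell_\infty$ by $\ell_2$ on a small set of stored rows, whose size grows with $\log n$ or with a condition number. These are the ideas closest to ours. We have not seen them applied to a buffer of fixed size to obtain the present theorem.

\section{Preliminaries and Notation}

The input is $A\in\R^{n\times d}$, and $A_i$ is its $i$th row. Matrix norms are entrywise, so $\|A\|_p^p=\sum_{i,j}|A_{ij}|^p$. The exponent $p\in[1,\infty)$ is fixed, and $1/p+1/q=1$. As in \cite{CDW}, the degree of $\poly(d)$ may depend on $p$, and we count exact operations on real numbers.

\begin{mydef}[Well-conditioned basis \cite{DDHKM}]
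A matrix $U$ with the same column space as $A$ is an $(\alpha,\beta,p)$-well-conditioned basis for $A$ if $\|U\|_p\le\alpha$ and $\|z\|_q\le\beta\|Uz\|_p$ for all $z$. The parameters $\alpha$ and $\beta$ are taken to be $\poly(d)$.
\end{mydef}

The next result describes the subroutine called by the original algorithm. We quote it only to include that algorithm in our theorem; the orthonormal version does not use it.

\begin{thm}[{\cite[Section 3.1]{DDHKM}}]\label{thm:wcb}
For any $m\times d$ matrix, an $(\alpha_0,\beta_0,p)$-well-conditioned basis with $\alpha_0=d^{1/p+1/2}$ and $\beta_0=\max(1,d^{1/2-1/p})$ can be computed deterministically in time $O(md^2+md^5\log m)$.
\end{thm}

\subsection{Computation Models}

\textbf{The Streaming Model}: rows arrive in order and are read once. At most $b$ of them are held at a time. The \emph{update time} is the cost of reducing the stored rows to a smaller summary.

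\noindent\textbf{The Distributed Summary Model}: the rows are divided among the leaves of a tree. Each node reduces the at most $b$ rows that it holds or receives, and sends the survivors to its parent.

\section{Finding Rows of High Leverage}\label{sec:lev}

We first define the scores, then record the two facts on which the proof rests.

\begin{mydef}
Given a well-conditioned basis $U=AR$ for $A$, the \emph{$\ell_p$-leverage score} of row $i$ is $w_i=\|U_i\|_p^p$. Scores obtained from a basis for a subset of the rows are called \emph{local}.
\end{mydef}

\begin{fact}\label{fact:orth}
Let $M$ have $d$ columns and any rank, and let the columns of $V$ be an orthonormal basis for its column space. Then $\sum_i\|V_i\|_2^2=\operatorname{rank}(M)\le d$. Any vector $Mx$ equals $Vz$ for some $z$ with $\|z\|_2=\|Mx\|_2$, so Cauchy--Schwarz gives $|M_ix|\le\|V_i\|_2\|Mx\|_2$.
\end{fact}

\begin{fact}\label{fact:norms}
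If $y$ has at most $b$ coordinates, then $\|y\|_2\le b^{1/2-1/\max(p,2)}\|y\|_p$. For $p\le2$ this says that $\|y\|_2\le\|y\|_p$, and for $p\ge2$ it is the power mean inequality.
\end{fact}

Algorithm \ref{alg} fills a buffer and keeps the rows whose local score exceeds $2\sigma/b$, where $\sigma$ bounds the sum of the scores. We consider two choices of local basis.
\begin{enumerate}
\item[(a)] $V$ is orthonormal, computed by Gram--Schmidt. Row $i$ has score $\|V_i\|_2^2$, and $\sigma=d$.
\item[(b)] $V$ is given by Theorem \ref{thm:wcb}. Row $i$ has score $\|V_i\|_p^p$, and $\sigma=\alpha_0^p$.
\end{enumerate}
Version (b) is Algorithm 1 of \cite{CDW} with its polynomial factors made explicit. Version (a) makes no reference to $p$.

\begin{algorithm}[h]
\caption{High leverage rows (after \cite{CDW})}\label{alg}
\begin{algorithmic}[1]
\Require A stream of the rows of $A$, and an even buffer size $b\ge 2$
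\State $B\gets$ the empty matrix
\While{unread rows remain}
  \State $M\gets$ the rows of $B$ and the next $b/2$ rows of $A$ (or all that remain)
  \State $V\gets$ a local basis for $M$
  \State $B\gets$ the rows of $M$ whose local score exceeds $2\sigma/b$
\EndWhile
\Ensure $B$
\end{algorithmic}
\end{algorithm}

Lemma \ref{lem:main} combines the two facts to show that every row $i$ deleted by version (a) satisfies
\begin{equation}\label{eq:key}
|A_ix|\;\le\;\sqrt{2d}\;b^{-1/\max(p,2)}\,\|Ax\|_p\qquad\text{for all }x\in\R^d .
\end{equation}
The right side refers to the whole of $A$, so the bound is unaffected by what was deleted earlier or what arrives later. Applying it to each column of $U=AR$ bounds $w_i$ and gives the main theorem. The proof is in Appendix \ref{app:lev}.

\begin{thm}\label{thm:main}
Let $p\in[1,\infty)$ and $\theta,\alpha>0$. Algorithm \ref{alg} is deterministic, makes one pass, and holds at most $b$ rows. In each of the following cases it returns all rows with $w_i\ge\theta$, simultaneously for every well-conditioned basis $U$ of $A$ with $\|U\|_p\le\alpha$.
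\begin{enumerate}
\item[(a)] Version (a) with $b>\bigl((2d)^{p/2}\alpha^p/\theta\bigr)^{\max(1,2/p)}$. The update time is $O(bd^2)$.
\item[(b)] Version (b) with $b>2(\alpha\alpha_0\beta_0)^p/\theta$. The update time is $O(bd^2+bd^5\log b)$.
\end{enumerate}
In particular, if $\tau>0$ is a constant, $\alpha=\poly(d)$, and $\theta=\tau/\poly(d)$ for any prescribed polynomial, then either version needs only $\poly(d)$ space.
\end{thm}

The last sentence, with these update times, is Theorem 3.3 of \cite{CDW}. As there, the scores that the algorithm computes are the local ones, and the output may include some rows of lower leverage. For $p<2$, version (a) needs $b$ proportional to $\theta^{-2/p}$ rather than $\theta^{-1}$. This does not affect the theorem, in which $\tau$ is constant, and version (b) has linear dependence on $1/\theta$ for all $p$.

\begin{rem}
Inequality \eqref{eq:key} uses only that each buffer is a set of at most $b$ rows of $A$. Two summaries together have fewer than $b$ rows, so they can be merged and reduced. Hence Theorem \ref{thm:main} holds on any binary tree in the distributed model, whatever its depth. Also, one run of version (a) satisfies \eqref{eq:key} for all $p$ at once.
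\end{rem}

\begin{rem}
For $p\ge2$ and $\varepsilon>0$, let $b$ be the least even integer above $(2d)^{p/2}/\varepsilon$. By \eqref{eq:key}, version (a) keeps every row of sensitivity at least $\varepsilon$, and it returns at most $(2d)^{p/2}/(2\varepsilon)+1$ rows. Up to a factor depending only on $p$, this matches the bound $d^{p/2}/\varepsilon$ obtained from Lewis weights \cite{KBKW}.
\end{rem}

\section{Application: $\ell_\infty$-Regression}\label{sec:inf}

Theorem 6.1 of \cite{CDW} uses the high leverage rows to claim a one-pass solution of $\min_x\|Ax-c\|_\infty$, with additive error $\varepsilon\|c\|_p$ and $\poly(d)$ space for constant $p$ and $\varepsilon$. We do not carry this application over. Its proof assumes that an optimal $x$ has $\|Ax\|_p\le\poly(d)\|c\|_p$. This fails when $A$ is the all-ones column and $c$ is a standard basis vector, since the optimum is then $x=1/2$. The indexing argument behind Theorem 6.2 of \cite{CDW}, adapted to a target with one nonzero entry, shows that the claim itself fails when space is measured in bits.

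\begin{prop}\label{prop:lb}
Let $d\ge10$, $N=\lfloor e^{d/400}\rfloor$ and $n=N+d+1$. Suppose a deterministic one-pass algorithm solves $\ell_\infty$-regression with additive error $\|c\|_p/10$ for all $A\in\{-1,0,1\}^{n\times d}$ and $c\in\{0,1\}^n$, returning either a value or a vector. Then it uses at least $N$ bits of memory.
\end{prop}

Here $\log n=O(d)$, so $\poly(d)$ words of $O(\log n)$ bits are not enough. Multiplicative approximations in small space are given in \cite{WY}. Theorem \ref{thm:main} does not depend on this section.

\appendix
\section*{Supplementary Material}

\section{Proofs for Section \ref{sec:lev}}\label{app:lev}

\begin{lemma}\label{lem:main}
In Algorithm \ref{alg}, the buffer $M$ never has more than $b$ rows. Every deleted row $i$ satisfies $|A_ix|\le\delta\|Ax\|_p$ for all $x$, where $\delta=\sqrt{2d}\,b^{-1/\max(p,2)}$ in version (a) and $\delta=(2/b)^{1/p}\alpha_0\beta_0$ in version (b).
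\end{lemma}

\begin{proof}[\normalfont\textbf{Proof of Lemma \ref{lem:main}}]
The local scores sum to at most $\sigma$, so fewer than $b/2$ of them exceed $2\sigma/b$. The next buffer therefore has at most $b$ rows.

Let $M$ be the buffer from which row $i$ is deleted, and label the rows of $M$ and $V$ by their indices in $A$. In version (a) we have $\|V_i\|_2^2\le2d/b$, and so
\[
|A_ix|\;\le\;\sqrt{2d/b}\;\|Mx\|_2\;\le\;\delta\,\|Mx\|_p\;\le\;\delta\,\|Ax\|_p .
\]
The three steps use Fact \ref{fact:orth}, Fact \ref{fact:norms}, and that $Mx$ is a subvector of $Ax$.

In version (b) we have $\|V_i\|_p^p\le2\alpha_0^p/b$. Writing $Mx=Vz$, H\"older's inequality gives
\[
|A_ix|\;\le\;\|V_i\|_p\|z\|_q\;\le\;(2/b)^{1/p}\alpha_0\beta_0\,\|Mx\|_p\;\le\;\delta\,\|Ax\|_p . \qedhere
\]
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Theorem \ref{thm:main}}]
Let $U=AR$ and suppose row $i$ is deleted. Apply Lemma \ref{lem:main} to each column $x_j$ of $R$ and add:
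\[
w_i\;=\;\sum_j|A_ix_j|^p\;\le\;\delta^p\sum_j\|Ax_j\|_p^p\;=\;\delta^p\|U\|_p^p\;\le\;\delta^p\alpha^p\;<\;\theta .
\]
The last inequality is the hypothesis on $b$, since $\delta^p=(2d)^{p/2}b^{-\min(1,p/2)}$ in version (a) and $\delta^p=2(\alpha_0\beta_0)^p/b$ in version (b). Thus no row with $w_i\ge\theta$ is deleted.

An update computes one basis for at most $b$ rows, together with its row norms. This takes $O(bd^2)$ time by Gram--Schmidt, or the time stated in Theorem \ref{thm:wcb}. When $\alpha$ and $1/\theta$ are $\poly(d)$, we may take $b=\poly(d)$, and the buffer and the working memory of an update are then both $\poly(d)$.
\end{proof}

\section{Proofs for Section \ref{sec:inf}}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prop:lb}}]
By Hoeffding's inequality, independent uniform vectors $u,v\in\{\pm1\}^d$ have $|\langle u,v\rangle|>d/10$ with probability at most $2e^{-d/200}$. A union bound gives a set $S$ of $N$ sign vectors with $|\langle u,v\rangle|\le d/10$ for all distinct $u,v\in S$.

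Given $T\subseteq S$ and $v\in S$, stream the $d$ rows of the identity, the vectors of $T$, and $N-|T|$ zero rows, all with target $0$. Finish with the row $v$ and target $1$. Then $\|c\|_p=1$.

If $v\notin T$, then $x=v/d$ has cost at most $1/10$. A valid output is therefore a value at most $0.2$, or a vector $\hat x$ with $\langle v,\hat x\rangle\ge0.8$.

If $v\in T$, then $v$ appears with both targets $0$ and $1$, so the optimum is at least $1/2$, and $x=v/(2d)$ attains this. A valid output is now a value at least $0.4$, or a vector $\hat x$ with $\langle v,\hat x\rangle\le0.6$.

The memory state before the last row thus determines, for every $v\in S$, whether $v\in T$. The $2^N$ choices of $T$ must lead to distinct states.
\end{proof}

\end{document}
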